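\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\arc}{\boxplus_\lambda}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}

\title{Regularization by free convolution from the Schwarz--Pick inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L54, 30C80, 60E07}
\keywords{Free convolution, rectangular free convolution, regularization,
Schwarz--Pick inequality}

\begin{document}

\begin{abstract}
Belinschi, Benaych-Georges and Guionnet found a condition on a freely
infinitely divisible law $\mu$ under which $\mu\boxplus\nu$ has a positive
analytic density on all of $\R$, whatever the law $\nu$. We give a short proof
of their theorem, which divides one Schwarz--Pick inequality by another and
needs no prior information on the boundary behaviour of free convolutions. The
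same argument gives their theorem for laws that are not infinitely divisible,
and shows that the regularizing laws are exactly those with a positive analytic
density and an infinite second moment. In the rectangular case, we give a short
proof of their continuity and analyticity results under a weaker hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Take two large Hermitian matrices whose spectral distributions are close to
$\mu$ and $\nu$, and put their eigenspaces in uniformly random relative
position. By a theorem of Voiculescu \cite{V91}, the spectral distribution of
their sum is close to the free convolution $\mu\boxplus\nu$. For the symmetrized
singular values of rectangular matrices with side ratio $\lambda$, the same role
is played by the convolution $\arc$ of Benaych-Georges \cite{BG09}.

One would like to use these operations, like classical convolution, to smooth a
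given measure. The semicircular law does part of the job: Biane \cite{Bi97}
showed that it produces a density which is analytic where it is positive, but
which may vanish and have cusps. Belinschi, Benaych-Georges and Guionnet
\cite{BBG} therefore looked for laws $\mu$ with the following property.

\smallskip
\noindent(H) \emph{For every probability measure $\nu$ on $\R$, the measure
$\mu\boxplus\nu$ has a density which is strictly positive and analytic on $\R$.}
\smallskip

Their main theorem \cite[Theorem 3.1]{BBG} establishes (H) for
$\boxplus$-infinitely divisible laws, under a condition on the nontangential
limits of the Voiculescu transform $\phi_\mu$. They first extend the
subordination functions and the reciprocal Cauchy transform $F_{\mu\boxplus\nu}$
continuously to the real line, using \cite{BB05,Be08}, and then locate the
boundary values with Lindel\"of's theorem. The continuity of the subordination
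functions has since been derived from Heins's theorem on Denjoy--Wolff points
\cite{BBH}. The closest later work is that of Huang and Wang \cite{HW}, who
characterized the infinitely divisible laws with property (H) by their L\'evy
measures. Their method is to invert $w+\phi_\mu(F_\nu(w))$ globally, to describe
the boundary of the inversion domain as a graph, and to read the density on this
graph.

In Section \ref{sec:main} we prove the theorem with none of this preparation.
We follow $F_{\mu\boxplus\nu}$ along a single sequence tending to a real point.
If the values leave every compact subset of the upper half-plane, the quotient
of two Schwarz--Pick inequalities produces a forbidden limit of $\phi_\mu$. If
they do not, the implicit function theorem gives the analytic continuation
directly. The whole proof consists of Lemma \ref{lem:key} and the two paragraphs
that prove Theorem \ref{th:main}. It uses no subordination theorem, global
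inversion or integral representation, and neither Lindel\"of's theorem nor that
of Denjoy and Wolff.

The functional equation \eqref{eq:F} and the use of the implicit function
theorem come from \cite{BBG}; see also \cite{BB07} for the fixed point approach
to free convolution. Sending a point to the boundary in the Schwarz--Pick
inequality is the classical proof of Julia's lemma, and the principle that a map
with no angular derivative pushes points away from the boundary is familiar from
compact composition operators \cite{Sh}. What we add is that a second
Schwarz--Pick inequality, applied to $F_\nu$, supplies exactly the bound which
Julia's argument needs.

The remaining sections are not needed for the main theorem. Section
\ref{sec:general} deduces \cite[Theorem 3.2]{BBG} from the same lemma, and
characterizes (H) among all probability measures. Section \ref{sec:rect} proves
the rectangular counterparts \cite[Corollary 4.6 and Proposition 4.10]{BBG}. We
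do not return to the results of \cite{BBG} on cusps, or on atoms and gaps at the
origin.

\section{Prerequisites in complex analysis and free probability}

\subsection{Complex analysis}

Let $\C^+$ and $\C^-$ be the open upper and lower half-planes. Limits are taken
in the Riemann sphere, and \emph{real} always means finite. For $w,w'\in\C^+$,
set
\[
Q(w,w')=\frac{|w-w'|^2}{\Im w\,\Im w'} .
\]
The Schwarz--Pick lemma says that every analytic $f\colon\C^+\to\C^+$ satisfies
\begin{equation}\label{eq:SP}
Q(f(w),f(w'))\le Q(w,w'),\qquad |f'(w)|\le\frac{\Im f(w)}{\Im w}.
\end{equation}
Both inequalities are strict (the first for $w\ne w'$) unless $f$ is an
automorphism of $\C^+$. An automorphism is a M\"obius map with real
coefficients, so it has a real limit at all real points but at most one.

For $w\in\C^+$, we also set
\[
P_a(w)=\frac{|w-a|^2}{\Im w}\quad(a\in\R),\qquad P_\infty(w)=\frac1{\Im w}.
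\]
If $w\to a\in\R\cup\{\infty\}$ nontangentially, then $P_a(w)\to0$. In the other
direction, $P_a(w)\to0$ implies $w\to a$, since $P_a(w)\ge|w-a|$ for real $a$
and $P_\infty(w)\ge1/|w|$.

\begin{lem}\label{lem:key}
Let $\psi\colon\C^+\to\C^+$ be analytic and not an automorphism, with
$\psi(iy)/y\to0$ as $y\to+\infty$. Let $K(z,v)$ be analytic on
$\{\Im(z+v)>0\}$, with values in $\C^+$ when $\Im z\ge0$ and $\Im v>0$. Suppose
that $u\colon\C^+\to\C^+$ satisfies
\[
u(z)=K\big(z,\psi(u(z))\big),\qquad z\in\C^+ .
\]
Given $x\in\R$, choose $z_n\to x$ in $\C^+$ such that $u_n=u(z_n)$ has a limit
$a$ in the Riemann sphere.
\begin{enumerate}
\item[(i)] If $a\in\C^+$, then $u$ extends analytically to a neighbourhood of
$x$, and $u(x)=a$.
\item[(ii)] If $a\in\R\cup\{\infty\}$, then there are $b\in\R\cup\{\infty\}$ and
$C>0$ such that
\begin{equation}\label{eq:julia}
P_b(\psi(w))\le C\,P_a(w),\qquad w\in\C^+ .
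\end{equation}
In particular, $\psi$ has nontangential limit $b$ at $a$, and
$(a,b)\ne(\infty,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $f_z(w)=K(z,\psi(w))$. By continuity $f_x(a)=a$. Applying \eqref{eq:SP}
to $K(x,\cdot)$, and its strict form to $\psi$, we get $|f_x'(a)|<1$. The
implicit function theorem gives an analytic map $L$ from a disc $V$ centred at
$x$ into $\C^+$, with $L(x)=a$ and $f_z(L(z))=L(z)$. For $z\in V\cap\C^+$, the
map $f_z$ strictly decreases $Q$, so it has at most one fixed point in $\C^+$.
Hence $u=L$ on $V\cap\C^+$.

(ii) Passing to a subsequence, we may assume that $v_n=\psi(u_n)$ has a limit
$b$. It lies in $\R\cup\{\infty\}$, for otherwise $a=K(x,b)\in\C^+$. The points
$k_n=K(z_n,i)$ tend to $K(x,i)\in\C^+$. By \eqref{eq:SP} for $\psi$ and for
$K(z_n,\cdot)$,
\[
Q(\psi(w),v_n)\le Q(w,u_n)\qquad\text{and}\qquad Q(i,v_n)\ge Q(k_n,u_n),
\]
and the last term is positive for large $n$. Divide the first inequality by the
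second. The factors $\Im v_n$ and $\Im u_n$ cancel, leaving
\[
\left|\frac{\psi(w)-v_n}{i-v_n}\right|^2\frac1{\Im\psi(w)}
\le\left|\frac{w-u_n}{k_n-u_n}\right|^2\frac{\Im k_n}{\Im w}.
\]
Letting $n\to\infty$ gives \eqref{eq:julia}, with $C$ independent of $w$. If
$w\to a$ nontangentially, then $P_b(\psi(w))\to0$, so $\psi(w)\to b$. Finally,
$a=b=\infty$ would give $\Im\psi(iy)\ge y/C$, contrary to the hypothesis.
\end{proof}

\subsection{Free convolution and its transforms}

For a probability measure $\rho$ on $\R$ and $z\in\C^+$, let
\[
G_\rho(z)=\int\frac{d\rho(t)}{z-t},\qquad F_\rho(z)=\frac1{G_\rho(z)} .
\]
We have $F_\rho(iy)/iy\to1$ as $y\to+\infty$. By the Cauchy--Schwarz inequality
$\Im F_\rho(z)\ge\Im z$, strictly unless $\rho$ is a point mass. If
$\Im G_\rho$ has a finite limit at every real point, then by Stieltjes inversion
$\rho$ has the continuous density $-\pi^{-1}\Im G_\rho(x)$. In particular, if
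$F_\rho$ extends analytically through every $x\in\R$ with $F_\rho(x)\in\C^+$,
then $\rho$ has a positive analytic density.

We recall from \cite[Section 5]{BV93} the analytic description of $\boxplus$.
The function $F_\rho$ has an analytic right inverse $F_\rho^{-1}$ on a truncated
cone $\{|\Re w|<\Im w,\ \Im w>M\}$. The Voiculescu transform is
$\phi_\rho(w)=F_\rho^{-1}(w)-w$, and $\mu\boxplus\nu$ is determined by the
identity $\phi_{\mu\boxplus\nu}=\phi_\mu+\phi_\nu$ on such a cone. We have
$\phi_\rho(iy)/y\to0$. The law $\mu$ is $\boxplus$-infinitely divisible if and
only if $\phi_\mu$ extends to an analytic map from $\C^+$ into $\C^-\cup\R$.

\subsection{Rectangular free convolution and its transforms}\label{sec:rectdef}

This subsection is used only in Section \ref{sec:rect}. Fix $\lambda\in(0,1)$.
For a symmetric probability measure $\rho$ and $z\in\C^+$, set
\[
\tilde\rho=\lambda\rho+(1-\lambda)\delta_0,\qquad
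J_\rho(z)=G_\rho(z)G_{\tilde\rho}(z)\in\C\setminus[0,+\infty).
\]
In the notation of \cite{BG09,BBG}, $J_\rho(z)=H_\rho(1/z^2)$. The number
$J_\rho(iy)$ is negative and tends to $0$ as $y\to+\infty$. The rectangular
$R$-transform $C_\rho$ is given on an interval $(-\varepsilon,0)$ by
\[
C_\rho(J_\rho(iy))=iy\,G_\rho(iy)-1\qquad(y\text{ large}),
\]
and $C_{\mu\arc\nu}=C_\mu+C_\nu$ on such an interval \cite{BG09}. By
\cite{BG07}, $\mu$ is $\arc$-infinitely divisible if and only if $C_\mu$ extends
to $\C\setminus[0,+\infty)$ as
\begin{equation}\label{eq:LK}
C_\mu(w)=\int\frac{w}{1-wt^2}\,d\tau(t),\qquad d\tau(t)=(1+t^2)\,d\sigma(t),
\end{equation}
where $\sigma$ is a finite symmetric positive measure.

\section{The square case}

\subsection{Analyticity for infinitely divisible laws}\label{sec:main}

\begin{Th}[Belinschi, Benaych-Georges and Guionnet]\label{th:main}
Let $\mu$ be $\boxplus$-infinitely divisible. Suppose that there is no point of
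$\R\cup\{\infty\}$ at which $\phi_\mu$ has a real nontangential limit. Then, for
every probability measure $\nu$, the measure $\mu\boxplus\nu$ has a density
which is positive and analytic on $\R$.
\end{Th}

The hypotheses of \cite[Theorem 3.1]{BBG} are that at each real point the
nontangential limit of $\phi_\mu$ lies in $\C^-$ or does not exist, and that at
infinity it is infinite, lies in $\C^-$ or does not exist. These imply the
hypothesis above, which also allows infinite limits at real points. As the
hypothesis is unchanged when $\phi_\mu$ is multiplied by $t>0$, every
$\mu^{\boxplus t}$ with $t>0$ has property (H).

\begin{proof}
Put $\psi=-\phi_\mu$ and $F=F_{\mu\boxplus\nu}$. By hypothesis $\psi$ is neither
a real constant nor an automorphism of $\C^+$; in particular it maps $\C^+$ into
$\C^+$. For $w$ in a truncated cone, the point $z=F^{-1}(w)$ satisfies
$z+\psi(w)=F_\nu^{-1}(w)$. Thus
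\begin{equation}\label{eq:F}
F(z)=F_\nu\big(z+\psi(F(z))\big)
\end{equation}
on a nonempty open set, and hence on $\C^+$, where both sides are analytic.

Fix $x\in\R$ and apply Lemma \ref{lem:key} with $u=F$ and $K(z,v)=F_\nu(z+v)$.
Suppose that case (ii) occurs. By hypothesis $b$ is not real, so $b=\infty$ and
$a\in\R$. By \eqref{eq:F} we have $\Im u_n\ge\Im\psi(u_n)$, and so
\eqref{eq:julia} at $w=u_n$ gives
\[
1\le\frac{\Im u_n}{\Im\psi(u_n)}\le C|u_n-a|^2\longrightarrow0,
\]
which is absurd. Hence case (i) occurs: $F$ extends analytically through $x$,
and $F(x)\in\C^+$. Stieltjes inversion completes the proof.
\end{proof}

\subsection{Analyticity for arbitrary laws}\label{sec:general}

Write $h_\rho(z)=F_\rho(z)-z$. Then $h_\rho(iy)/y\to0$, and $h_\rho$ maps $\C^+$
into $\C^+$ unless $\rho$ is a point mass. Without infinite divisibility, we
replace \eqref{eq:F} by the subordination theorem \cite{Bi98,BB07}: there are
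analytic maps $\omega_1,\omega_2\colon\C^+\to\C^+$ such that
\begin{equation}\label{eq:sub}
F_{\mu\boxplus\nu}=F_\mu\circ\omega_1=F_\nu\circ\omega_2,\qquad
\omega_1=z+h_\nu\circ\omega_2,\qquad \omega_2=z+h_\mu\circ\omega_1 .
\end{equation}
We need it only in the open half-plane. The next statement is
\cite[Theorem 3.2]{BBG}, except that an infinite limit at infinity is allowed.

\begin{Th}\label{th:general}
Let $\mu$ be a probability measure. Suppose that every nontangential limit of
$h_\mu$ which exists at a real point lies in $\C^+$, and that $h_\mu$ has no
real nontangential limit at infinity. If $\nu$ is not a point mass, then
$\mu\boxplus\nu$ has a positive analytic density on $\R$.
\end{Th}

\begin{proof}
The function $h_\mu$ is neither a real constant nor an automorphism. By
\eqref{eq:sub}, Lemma \ref{lem:key} applies with $\psi=h_\mu$, $u=\omega_1$ and
$K(z,v)=z+h_\nu(z+v)$. In case (ii), the first hypothesis forces $a=\infty$, so
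$b$ is real, and this contradicts the second. Thus $\omega_1$, and with it
$F_\mu\circ\omega_1$, extends analytically through each real point with a value
in $\C^+$.
\end{proof}

Keeping the inequality \eqref{eq:julia}, and not only the limit that it implies,
leads to a complete description of (H). For infinitely divisible $\mu$ it is a
reformulation of the criterion of Huang and Wang \cite{HW}, and the necessity of
an infinite second moment in that case goes back to \cite[Proposition 3.4]{BBG}.

\begin{cor}\label{cor:H}
A probability measure $\mu$ has property {\rm(H)} if and only if it has a
positive analytic density on $\R$ and $\int t^2\,d\mu(t)=\infty$.
\end{cor}

\begin{proof}
If $\rho$ has a positive analytic density, then by the Sokhotski--Plemelj
formula $G_\rho$ has a limit in $\C^-$ at each real point. So $F_\rho$ and
$h_\rho$ have limits in $\C^+$ there.

Assume the two conditions on $\mu$. If $\nu$ is a point mass, $\mu\boxplus\nu$
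is a translate of $\mu$. Otherwise, the previous proof applies provided that we
exclude \eqref{eq:julia} for $\psi=h_\mu$, $a=\infty$ and $b\in\R$. That
inequality gives $|h_\mu(iy)-b|\le C/y$. Since $|F_\mu(iy)|\ge y$,
\[
\int\frac{y^2t^2}{y^2+t^2}\,d\mu(t)
=y^2\,\Re\frac{h_\mu(iy)}{iy+h_\mu(iy)}
\le|h_\mu(iy)|^2+y\,\Im h_\mu(iy).
\]
The right side would stay bounded as $y\to+\infty$, whereas the left side tends
to infinity.

Conversely, assume (H). Taking $\nu=\delta_0$ shows that $\mu$ has a positive
analytic density. Suppose that its variance $s>0$ is finite; after a
translation, $\mu$ is centred. Then $h_\mu(w)=\int(t-w)^{-1}d\eta(t)$ for a
positive measure $\eta$ of mass $s$ \cite[Proposition 2.2]{Ma}, so
\[
|h_\mu(w)|^2\,\Im w\le s\,\Im h_\mu(w)
\]
by the Cauchy--Schwarz inequality. Take $\nu=\frac12(\delta_{-r}+\delta_r)$ with
$r^2>s$, so that $F_\nu(w)=w-r^2/w$. Let $c$ be a limit point of $\omega_2(z)$
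as $z\to0$. The rational function $F_\nu$ maps $\R\cup\{\infty\}$ into itself
and $F_\nu(c)=F_{\mu\boxplus\nu}(0)\in\C^+$, so $c\in\C^+$. By \eqref{eq:sub},
the point $w=-r^2/c\in\C^+$ satisfies $h_\mu(w)=c$. The last display becomes
$r^2\,\Im c\le s\,\Im c$, a contradiction.
\end{proof}

\section{The rectangular case}\label{sec:rect}

In this section $\mu$ is $\arc$-infinitely divisible, $\tau$ is the measure in
\eqref{eq:LK}, $\nu$ is any symmetric probability measure, and
$\rho=\mu\arc\nu$.

\subsection{Subordination}

For $z\in\C^+$, write $u=F_\rho(z)$, $v=F_{\tilde\rho}(z)$ and
$J=J_\rho(z)=1/(uv)$, and define
\[
A=z-u\,C_\mu(J),\qquad B=z-\lambda v\,C_\mu(J).
\]
Since $C_\mu(J)=\int(uv-t^2)^{-1}d\tau(t)$, we have
\begin{equation}\label{eq:ImAB}
\begin{aligned}
\Im A&=\Im z+\int\frac{t^2\,\Im u+|u|^2\,\Im v}{|uv-t^2|^2}\,d\tau(t),\\
\Im B&=\Im z+\lambda\int\frac{t^2\,\Im v+|v|^2\,\Im u}{|uv-t^2|^2}\,d\tau(t).
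\end{aligned}
\end{equation}
Thus $A,B\in\C^+$, and $AB$ has an analytic square root
$\omega\colon\C^+\to\C^+$. Up to the change of variable $z\mapsto1/z^2$, this is
the subordination function of \cite[Lemma 4.1]{BBG}. Splitting it into two
factors, as operator-valued subordination \cite{V00} suggests, is what makes its
existence immediate.

\begin{lem}\label{lem:rectsub}
On $\C^+$, we have $\omega G_\nu(\omega)=A/u$,
$\omega G_{\tilde\nu}(\omega)=B/v$ and $J_\nu(\omega)=J$.
\end{lem}

\begin{proof}
Let $z=iy$ with $y$ large. By the intermediate value theorem, $J=J_\nu(w)$ for
some $w=iy'$ with $y'$ large. The identity $C_\nu=C_\rho-C_\mu$ gives
\[
wG_\nu(w)=\frac zu-C_\mu(J)=\frac Au,\qquad
wG_{\tilde\nu}(w)=\lambda\frac Au+1-\lambda=\frac Bv .
\]
Multiplying, we get $w^2J=ABJ$, so $w=\omega(z)$. The three identities extend to
$\C^+$ by analytic continuation.
\end{proof}

\subsection{Continuity and analyticity of the density}

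By monotone convergence,
\[
\kappa:=-\lim_{x\to-\infty}C_\mu(x)=\int t^{-2}\,d\tau(t)\in[0,+\infty],
\]
where $\kappa=+\infty$ if $\tau$ has an atom at $0$. Corollary 4.6 and
Proposition 4.10 of \cite{BBG} assume that
$\lim_{x\to-\infty}C_\mu(x)^2/x\ne0$, which forces $\kappa=+\infty$. Both are
therefore contained in the next theorem.

\begin{Th}\label{th:rect}
If $\kappa>1$, then $\rho=\mu\arc\nu$ has a continuous density $p$ on $\R$,
which is analytic near all but countably many points of $\{p>0\}$. In
particular, $p$ is analytic on an open set of full $\rho$-measure.
\end{Th}

\begin{proof}
We first show that $J$ is bounded on $\C^+$. By Lemma \ref{lem:rectsub} and the
symmetry of $\nu$,
\[
\frac1u=\int\frac{d\nu(s)}{A-s^2/B},\qquad
\frac1v=\int\frac{d\tilde\nu(s)}{B-s^2/A}.
\]
Since $\Im(A-s^2/B)\ge\Im A$, the Cauchy--Schwarz inequality gives
$-\Im(1/u)\ge\Im A/|u|^2$, that is, $\Im u\ge\Im A$. Likewise $\Im v\ge\Im B$.
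Put $I=\int|uv-t^2|^{-2}d\tau(t)$. Then \eqref{eq:ImAB} yields
\[
\int\frac{t^2\,d\tau(t)}{|uv-t^2|^2}\le1,\qquad
|u|^2I\,\Im v\le\Im u,\qquad \lambda|v|^2I\,\Im u\le\Im v .
\]
The product of the last two inequalities gives $\sqrt\lambda\,|uv|\,I\le1$, and
so $\sqrt\lambda\,\tau(\{0\})\le|uv|$. If $uv$ tended to $0$ along a sequence,
we would have $\tau(\{0\})=0$, and then $\kappa\le1$ by the first inequality and
Fatou's lemma. Hence $J=1/(uv)$ is bounded.

Below we use the fact that the set of limit points, at $x\in\R$, of a continuous
function on $\C^+$ is connected. Indeed, it is the decreasing intersection of
the closures, in the sphere, of the images of half-discs.

The function $g(z)=zG_\rho(z)$ satisfies
\begin{equation}\label{eq:g}
g\,(\lambda g+1-\lambda)=z^2J,
\end{equation}
so it is bounded on bounded subsets of $\C^+$. Its limit points at $0$ lie in
$\{0,1-1/\lambda\}$, and $g(iy)>0$. By connectedness $g\to0$ at $0$, and
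therefore $G_\rho=zJ/(\lambda g+1-\lambda)\to0$ at $0$.

For the other real points we invert $\omega$, as in
\cite[Lemmas 4.2 and 4.7]{BBG}. Define analytic functions on $\C^+$ by
\[
m(w)=wG_\nu(w)+C_\mu(J_\nu(w)),\qquad
k(w)=\frac{m(w)\,(\lambda m(w)+1-\lambda)}{J_\nu(w)} .
\]
Lemma \ref{lem:rectsub} and \eqref{eq:g} give $m(\omega(z))=g(z)$ and
$k(\omega(z))=z^2$. In particular, $k$ is not constant.

Let $x\ne0$ be a real point at which $\Im G_\rho$ does not tend to $0$. As
$G_\rho$ is bounded near $x$, it converges to a point of $\C^-$ along some
sequence $z_n\to x$. Along this sequence $u$ and $v$ converge in $\C^+$. So do
$A$ and $B$, by \eqref{eq:ImAB} and because $\tau\ne0$. Hence
$\omega(z_n)\to a\in\C^+$. Every limit point of $\omega$ at $x$ which lies in
$\C^+$ belongs to the discrete set $\{k=x^2\}$. By connectedness, $a$ is the
only limit point, and so $G_\rho(z)\to m(a)/x$ as $z\to x$.

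We have shown that $\Im G_\rho$ has a finite limit at every real point, so
$\rho$ has a continuous density $p$. Finally, let $p(x)>0$, and suppose that
$x^2$ is not one of the countably many critical values of $k$. Then $k$ has an
analytic local inverse $k^{-1}$ sending $x^2$ to $a$, and
$G_\rho(z)=m(k^{-1}(z^2))/z$ for $z\in\C^+$ near $x$. Thus $p$ is analytic near
$x$.
\end{proof}

\end{document}
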